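\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}

\title{Linear and sharp thresholds for global stability in a PDE-ODE model of acid-mediated tumor invasion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the degenerate reaction-diffusion model of acid-mediated invasion due to McGillen et al., in which acid kills healthy cells at rate $d_1$ and tumor cells at rate $d_2$. For large $d_1$, the theorem of Li, Yao and Yu on global stability of the coexistence state requires $d_2$ to be of order $d_1^2$. We replace this by an explicit condition that is linear in $d_1$, which is the optimal order. When healthy cells compete weakly enough, we determine the global dynamics for all $d_1$ and $d_2$. We also obtain thresholds of the optimal order for the tumor state and the healthy state. The proofs compare the healthy cell density with functionals of the past history of the acid, whose spatial gradients can be controlled.
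\end{abstract}

\section{Introduction}

This paper concerns the long time behavior of the system
\begin{equation}\label{model}
\begin{cases}
u_t=u(1-u-a_2v)-d_1uw, & x\in\Omega,\ t>0,\\
v_t=D\nabla\cdot((1-u)\nabla v)+rv(1-a_1u-v)-d_2vw, & x\in\Omega,\ t>0,\\
w_t=\Delta w+c(v-w), & x\in\Omega,\ t>0,\\
\partial_\nu v=\partial_\nu w=0, & x\in\partial\Omega,\ t>0,\\
(u,v,w)(x,0)=(u_0,v_0,w_0)(x), & x\in\Omega,
\end{cases}
\end{equation}
introduced by McGillen et al.\ \cite{McG}. Here $\Omega\subset\mathbb R^n$ is a bounded smooth domain and all parameters are positive. The unknowns $u,v,w$ are the densities of healthy cells, tumor cells and acid.

The system extends the model of Gatenby and Gawlinski \cite{GG}, in which a tumor advances by acidifying the tissue that confines it. The extension adds competition, measured by $a_1$ and $a_2$, and lets the acid harm the tumor as well. Put
$$
k=\frac{d_2}{r},\qquad K=1+k,\qquad s=a_2+d_1 .
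$$
Apart from zero, the constant steady states are the following \cite{McG}:
\begin{itemize}
\item the healthy state $(1,0,0)$, which is linearly stable for $a_1>1$ and unstable for $a_1<1$;
\item the homogeneous tumor state $(0,1/K,1/K)$, which is linearly stable for $K<s$ and unstable for $K>s$;
\item the heterogeneous state $(u^*,v^*,v^*)$, where
$$
u^*=\frac{K-s}{K-a_1s},\qquad v^*=\frac{1-a_1}{K-a_1s}.
$$
For $a_1<1$ it is positive exactly when $K>s$.
\end{itemize}
We always take initial data with
\begin{equation}\label{ini}
u_0,v_0,w_0\in W^{2,\infty}(\Omega),\qquad 0<u_0<1,\quad v_0>0,\quad w_0>0\quad\text{in }\bar\Omega .
\end{equation}
A steady state is said to \emph{attract all solutions} if every solution of \eqref{model}--\eqref{ini} converges to it in $L^\infty(\Omega)^3$ as $t\to\infty$. The question is how close to the line $K=s$ this can be proved.

Tao and Tello \cite{TT} proved that the heterogeneous state attracts all solutions if $a_1<1$ and $s-1<k<1-a_1s$. Li, Yao and Yu enlarged this range considerably.

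\begin{thmA}[{\cite[Theorem 1.1]{LYY}}]
Let $a_1<1$ and $a_1a_2<1$, and set
$$
d_1^h=\Big(\frac{1+\sqrt{1-a_1a_2}}{1-\sqrt{1-a_1}}\Big)^2-a_2,\qquad
d_2^h=\frac14\Big(\frac{a_1s}{1+\sqrt{1-a_1a_2}}+1+\sqrt{1-a_1a_2}\Big)^2-1 .
$$
If $d_1\le d_1^h$ and $k>s-1$, or if $d_1>d_1^h$ and $k>d_2^h$, then the heterogeneous state attracts all solutions exponentially.
\end{thmA}

The range $d_1>d_1^h$, $s-1<k\le d_2^h$ is left open in \cite{LYY}. According to the account in \cite{CGLW}, which itself treats traveling waves, the sequel \cite{LYY2} carries the stability analysis over to more general diffusion terms. We know of no result in the open range.

\medskip
The threshold $d_2^h$ is quadratic in $d_1$. Our first theorem gives a linear one. For $a_1a_2<1$ let
$$
\lambda=\frac{a_1}{(1-\sqrt{a_1a_2})^2}.
$$

\begin{theorem}\label{thm1}
Let $a_1<1$, $a_1a_2<1$ and
\begin{equation}\label{cond1}
1+\frac{d_2}{r}\ge(1+10\lambda)(a_2+d_1).
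\end{equation}
Then the heterogeneous state attracts all solutions exponentially.
\end{theorem}

Thus $d_2^h$ may be replaced in Theorem A by $\min\{d_2^h,(1+10\lambda)s-1\}$. The second number is the smaller one for all large $d_1$, and its ratio to $d_2^h$ tends to zero. Since $K>s$ is necessary, linear growth is optimal. The factor $1+10\lambda$ does not depend on $D,r,c,\Omega$, and it tends to the optimal value $1$ as $a_1\to0$.

\medskip
For small $\lambda$ the gap can be closed completely.

\begin{theorem}\label{thm2}
There is $\lambda_*\in(0,1/20]$, depending only on $D,r,c$, with the following property. Let $a_1a_2<1$ and $\lambda\le\lambda_*$. Then for all $d_1,d_2>0$ and every $\Omega$:
\begin{enumerate}
\item[(i)] if $d_2/r>a_2+d_1-1$, the heterogeneous state attracts all solutions exponentially;
\item[(ii)] if $d_2/r\le a_2+d_1-1$, the homogeneous tumor state attracts all solutions, exponentially if the inequality is strict.
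\end{enumerate}
\end{theorem}

For given $a_2,D,r,c$, the hypothesis holds for all small $a_1$. In \cite{LYY} the dichotomy is obtained, off the critical line, only on the bounded interval $d_1\le d_1^h$. In biological terms, when healthy tissue exerts little competitive pressure, the outcome of invasion is decided by the sign of $K-s$, however toxic the acid is.

\medskip
The next theorem concerns the tumor state for all $a_1<1$ and all $a_2$. We write $f_\pm=\max\{\pm f,0\}$.

\begin{theorem}\label{thm3}
Let $a_1<1$ and $\sigma=1-\sqrt{1-a_1}$. Suppose that $K\le s$ and
\begin{equation}\label{cond3}
a_1(K-d_1)<1-(\sigma\sqrt K-1)_+^2 .
\end{equation}
Then the homogeneous tumor state attracts all solutions, exponentially if $K<s$. In particular, it attracts all solutions exponentially if
\begin{equation}\label{cond3b}
1+\frac{d_2}{r}\le\frac{1+\sqrt{1-a_1}}{2}\,d_1 .
\end{equation}
\end{theorem}

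Each of the four cases of \cite[Theorem 1.2]{LYY} implies $K<s$ and $(\sigma\sqrt K-1)_+^2<1-a_1a_2K/s$; see the proof of Lemma 4.1 there. Since $K-d_1\le a_2K/s$ when $K\le s$, all four cases are contained in Theorem \ref{thm3}. They force $K<4/\sigma^2$ whatever $d_1$ is, whereas \eqref{cond3b} is within a factor $2$ of the necessary condition $K\le s$ as $d_1\to\infty$. So a tumor that is very sensitive to acid still prevails, provided the healthy cells are more sensitive by a fixed factor.

\medskip
Our last theorem concerns the healthy state.

\begin{theorem}\label{thm4}
Let $a_1>1$ and $a_2<1$. Put $p_0=\min\{\sqrt s,\,1+\sqrt{1-a_2}\}$ and $k_0=\frac14(s/p_0+p_0)^2-1$. If
$$
\frac{d_2}{r}>\min\Big\{k_0,\ \frac{2d_1}{1-a_2}\Big\},
$$
then the healthy state attracts all solutions exponentially.
\end{theorem}

In this notation, \cite[Theorem 1.3]{LYY} assumes $d_2/r>a_1k_0$ and $v_0\le1$. We remove the factor $a_1$ and the restriction on $v_0$, and again lower the growth in $d_1$ from quadratic to linear. If $\sqrt s\le1+\sqrt{1-a_2}$, then $k_0=s-1$. This threshold is sharp, because the tumor state is stable for $K<s$.

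\medskip
We close with some comments on the proofs and their scope.
\begin{enumerate}
\item We start from the classical logarithmic functionals \cite{Hsu,BW}, applied to \eqref{model} in \cite{LYY}. We also follow \cite{LYY} in proving uniform convergence first for $w$ and then for $u,v$ by comparison, in the spirit of \cite{TT}. The best constant weights for these functionals were already found in \cite{LYY}, so Theorem \ref{thm1} needs a further ingredient.

\item The difficult term is $\iint(u^*-u)(v-v^*)$. One would like to substitute $v=w+(w_t-\Delta w)/c$ and integrate by parts. The response of $u$ to the acid then gives a favorable sign against $w_t$; this is the idea of Popov's criterion \cite{Popov}. But the Laplacian produces $\nabla u$, for which no uniform estimate is available. We therefore use lower bounds for $u$ built from time averages of $w$. The simplest involves the one-sided maximal function. Theorem \ref{thm1} needs a bound that is accurate to second order, and Lemma \ref{key} constructs one.

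\item That argument loses a factor $1/u^*$ and fails near $K=s$. For Theorem \ref{thm2} we use the dissipation due to tumor diffusion, after cutting away the set where it degenerates.

\item We do not settle every case. For $a_1<1$, $a_1a_2<1$, $\lambda>\lambda_*$ and $d_1>d_1^h$, a region around the line $K=s$ remains open. It lies inside the sector $d_1/2<K<(1+10\lambda)s$.
\end{enumerate}

Section 2 collects the tools common to all cases. Theorems \ref{thm1}--\ref{thm4} are proved in Sections 3--6, in that order.

\section{Preliminary results}

We use the following existence result; see \cite{TT} and \cite[Lemmas 2.1 and 2.2]{LYY}.

\begin{lemma}
Problem \eqref{model}--\eqref{ini} has a unique global classical solution, with $u\in C^1(\bar\Omega\times[0,\infty))$ and $v,w\in C(\bar\Omega\times[0,\infty))\cap C^{2,1}(\bar\Omega\times(0,\infty))$. Moreover $0<u<1$, and $v,w$ are positive and bounded.
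\end{lemma}

By comparison, $u$, $1-u$ and $v$ have positive lower bounds on bounded time intervals. We move the origin of time to $t=1$. Then $v,w$ are $C^{2,1}$ up to $t=0$, and parabolic $L^p$ estimates show that $w$ is uniformly H\"older continuous on $\bar\Omega\times[0,\infty)$.

\subsection{Integral estimates and a convergence criterion}

We treat the three states together, writing each as $(\mu,m,m)$ and attaching to it numbers $a,b,d$.
\begin{itemize}
\item Case I: $a_1<1$, $a_1a_2<1$, $K>s$, $(\mu,m)=(u^*,v^*)$ and $(a,b,d)=(a_1,a_2,d_1)$.
\item Case II: $(\mu,m)=(0,1/K)$, $a=a_1$, and $b\le a_2$, $d\le d_1$ are real numbers, not necessarily positive, with $b+d=K$ and $ab<1$.
\item Case III: $a_1>1$, $a_2<1$, $(\mu,m)=(1,0)$ and $(a,b,d)=(1,a_2,d_1)$.
\end{itemize}
With $U=u-\mu$, $V=v-m$ and $W=w-m$ we have
\begin{align}
u_t&\le-u(U+bV+dW),\label{equ}\\
v_t&\le D\nabla\cdot((1-u)\nabla v)-rv(aU+V+kW),\label{eqv}\\
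V&=W+c^{-1}(W_t-\Delta W).\label{eqw}
\end{align}
Equality holds in \eqref{equ} in Cases I and III, and in \eqref{eqv} in Cases I and II.

For $T>0$ write $\av f=\int_0^T\!\int_\Omega f\,dx\,dt$ and $\|f\|^2=\av{|f|^2}$. Set
$$
N=\|V\|^2,\qquad Q=\|W\|^2+\frac1c\|\nabla W\|^2,\qquad
E=N+kQ+\frac{Dm}{r}\av{(1-u)|\nabla\ln v|^2}.
$$
Constants $C$ and terms $O(1)$ may depend on the parameters and the solution, but are bounded independently of $T$. We write $X\preceq X'$ for $X\le X'+C(1+\sqrt N)$.

\begin{lemma}\label{basic}
In each case,
\begin{gather}
\av{VW}=Q+O(1),\qquad Q\le N+C,\label{iw}\\
\|U\|^2+\av{U(bV+dW)}\le C,\label{iu}\\
E\le-a\av{UV}+C.\label{iv}
\end{gather}
Moreover, $N$ is bounded in $T$ if there are constants $A,B$ such that
\begin{equation}\label{close}
-a\av{UV}\preceq AN+BQ,\qquad A<1,\qquad A+B<K.
\end{equation}
\end{lemma}

\begin{proof}
Multiply \eqref{eqw} by $W$ and use $2\av{VW}\le N+Q$ to get \eqref{iw}. Next multiply \eqref{equ} by $U/u$ and \eqref{eqv} by $V/(rv)$. Whenever the relation is only an inequality, the multiplier is a positive constant. Now $Uu_t/u$ is the time derivative of the nonnegative function $u-\mu-\mu\ln(u/\mu)$, read as $u$ if $\mu=0$, and similarly for $v$. Integration gives \eqref{iu} and \eqref{iv}.

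Finally, let $\gamma=\min\{1-A,K-A-B\}>0$. By \eqref{iw}, \eqref{iv} and \eqref{close},
$$
\gamma N-C\le(1-A)(N-Q)+(K-A-B)Q\preceq0 ,
$$
so $N$ is bounded.
\end{proof}

In Case I, the next lemma is the positive definiteness condition of \cite[Lemma 3.1]{LYY}.

\begin{lemma}\label{quad}
$N$ is bounded if there is $p>0$ with
\begin{equation}\label{pcond}
|b+ap^2|<2p,\qquad |b+d+ap^2|<2p\sqrt K .
\end{equation}
In particular, $N$ is bounded if $b,d>0$ and $a(b+d)\le\sqrt K$.
\end{lemma}

\begin{proof}
Let $b'=b+ap^2$. By \eqref{iu} and \eqref{iw},
\begin{align*}
-ap^2\av{UV}&\le-\|U\|^2-\av{U(b'V+dW)}+C\le\tfrac14\|b'V+dW\|^2+C\\
&\le\tfrac14b'^2N+\tfrac14(2b'd+d^2)Q+C .
\end{align*}
This is \eqref{close} with $A=b'^2/(4p^2)$ and $A+B=(b'+d)^2/(4p^2)$. For the last assertion take $p=1/a$, and recall that $ab<1<K$.
\end{proof}

\begin{lemma}\label{conv}
If $N$ is bounded, then $U,V,W\to0$ uniformly as $t\to\infty$. The convergence is exponential in Cases I and III, and in Case II when $K<s$.
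\end{lemma}

\begin{proof}
\emph{Step 1: convergence.} By \eqref{iw} and \eqref{iu}, the functions $U,V,W,\nabla W$ are square integrable on $\Omega\times(0,\infty)$. Let $\Theta(t)=\int_t^\infty\!\int_\Omega(U^2+V^2+W^2)$. The uniform H\"older continuity of $w$ gives $\vartheta>0$ such that
\begin{equation}\label{holder}
\|W(\cdot,t)\|_{L^\infty(\Omega)}\le C\Theta(t)^\vartheta\to0 .
\end{equation}
Let $\alpha$ and $\beta$ be the upper limits of $\|U(\cdot,t)\|_{L^\infty}$ and $\|V(\cdot,t)\|_{L^\infty}$. Compare $u$ and $v$ separately with solutions of logistic ODEs. In Cases I and III this gives $\alpha\le b\beta$ and $\beta\le a\alpha$. In Case II it gives $\limsup\max_xV\le0$ and $\liminf\min_xV\ge-a\alpha$, and then $\alpha\le b_+a\alpha$ by \eqref{equ}. As $ab<1$, we get $\alpha=\beta=0$.

In Case III, $1-a_1u\to1-a_1<0$ uniformly. Hence $v$, then $w$, and then $U$ decay exponentially by comparison. It remains to find the rate in Cases I and II.

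\emph{Step 2: decay of $W$.} We use a Datko-type argument \cite{Datko}. In this step all time integrals are over $(t_0,\infty)$ with $t_0$ large, and $C$ does not depend on $t_0$. Put $I_0=-\Theta'(t_0)$. Since $v$ is close to $m>0$, the proofs of \eqref{iw} and \eqref{iv} give these relations with errors bounded by $CI_0$.

In Case I let $Lh(t)=\mu\int_{t_0}^te^{-\mu(t-t')}h(t')\,dt'$, so that $\|Lh\|\le\|h\|$. With $f=bV+dW$ we have $U_t=-\mu(U+f)-U(U+f)$. Therefore
$$
U=-bLV-dLW+\varrho,\qquad \|\varrho\|^2\le CI_0+C\Theta(t_0)\sup_{\Omega\times(t_0,\infty)}U^2 .
$$
The function $H=LW$ vanishes at $t_0$ and at infinity, and $W=H+H_t/\mu$. So $\av{HW_t}=-\av{H_tW}\le0$, and \eqref{eqw} gives $\av{HV}\le Q$. Hence
$$
-a\av{UV}\le AN+BQ+a\|\varrho\|\sqrt N,\qquad A=ab<1,\quad A+B=as<K .
$$
In Case II with $K<s$, we have $u_t/u\to1-s/K<0$ uniformly. So $u$ decays exponentially and $\|U\|^2\le CI_0$. The last estimate then holds with $\varrho=U$ and $A=B=0$.

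In both cases the argument of Lemma \ref{basic} gives $N\le C(I_0+\|\varrho\|^2)$, and so $\Theta(t_0)\le C(I_0+\|\varrho\|^2)$. For large $t_0$ this yields $\Theta(t_0)\le-C\Theta'(t_0)$. By \eqref{holder}, $W$ decays exponentially in $L^\infty$.

\emph{Step 3: decay of $U$ and $V$.} In Case I choose $q\in(0,1)$ and $l>0$ with $b<ql$ and $al<q$. For $t\ge t_0$, $u$ and $v$ are bounded below by a positive constant. Let $\rho(t)=\Lambda e^{-\gamma t}$ with $\gamma$ small and $\Lambda$ large. As long as $|U|\le l\rho$ and $|V|\le\rho$, the functions $\pm ql\rho$ and $\pm q\rho$ are upper and lower solutions of \eqref{equ} and \eqref{eqv}, regarded as linear equations for $U$ and for $V$ with given coefficients $u,v$. Both bounds therefore improve by the factor $q$, so they never fail. In Case II, $U$ is already known to decay exponentially, and the barriers for $V$ suffice.
\end{proof}

\subsection{Lower bounds for $u$ by time averages}

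Extend a continuous function $h$ on $\bar\Omega\times[0,\infty)$ by zero to $t<0$, and define
$$
Mh(x,t)=\sup_{\tau>0}\frac1\tau\int_{t-\tau}^th(x,t')\,dt'\ \ge0 .
$$
The one-sided Hardy--Littlewood inequality \cite{HL} states that $M$ has norm at most $2$ on $L^2(0,T)$. Thus $\|Mh\|\le2\|h\|$.

\begin{lemma}\label{pair}
Let $h$ be a positive multiple of $W$. Let $Y$ be bounded, Lipschitz on each $\Omega\times(0,T)$, and such that $Y_t(h-Y)\ge0$ a.e. If $\psi$ is nondecreasing, Lipschitz and piecewise $C^1$, then
\begin{equation}\label{pair1}
\av{\psi(Y)V}\le\av{\psi(Y)W}+c^{-1}\av{\nabla\psi(Y)\cdot\nabla W}+C .
\end{equation}
Moreover,
\begin{equation}\label{pair2}
\av{V\,MW}\le2Q+C .
\end{equation}
\end{lemma}

\begin{proof}
We have
$$
\av{\psi(Y)h_t}=O(1)-\av{\psi'(Y)Y_th}\le O(1)-\av{\psi'(Y)YY_t}=O(1),
$$
since the last integrand is the time derivative of a bounded function. Now \eqref{pair1} follows from \eqref{eqw}.

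For $t>0$, the function $Y=MW$ is the maximum of $0$ and of the averages of $W$ over $[\vartheta t,t]$, $0\le\vartheta\le1$. These functions are uniformly Lipschitz on $\Omega\times(0,T)$, so $Y$ is Lipschitz there. Also $Y\ge W$. At a point of differentiability, $\nabla Y$ is the gradient of a function attaining the maximum. Hence $|\nabla Y|\le M|\nabla W|$, as in \cite{Kin}.

If $Y>W$ at such a point, the maximum is attained by $0$ or by the average over some $[t_1,t]$ with $t_1<t$. Keeping $t_1$ fixed, we find $Y_t=0$ or $Y_t=(W-Y)/(t-t_1)$. Thus $Y_t(W-Y)\ge0$ a.e., and \eqref{pair2} follows from \eqref{pair1} and the maximal inequality.
\end{proof}

For $\mu>0$, the solution of $z_t=z(\mu-z-h)$ with $z(\cdot,0)=\mu$ is given by
\begin{equation}\label{logistic}
\frac1z=\int_0^\infty e^{-\mu\tau+F(\tau)}\,d\tau,\qquad F(\tau)=F(x,t,\tau)=\int_{t-\tau}^th(x,t')\,dt' .
\end{equation}
Since $F(\tau)\le\tau Mh$, it satisfies $z\ge\mu-Mh$.

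We now separate the effects of competition and of acid on $u$. In Case I or III, fix $\theta\in(0,1)$ and put
$$
\eps=1-\theta,\qquad h_1=bV/\theta,\qquad h_2=dW/\eps .
$$
Let $z_i$ solve $\partial_tz_i=z_i(\mu-z_i-h_i)$, with $z_2=\mu$ and $z_1^\theta z_2^\eps=u$ at $t=0$. Both are positive and bounded.

\begin{lemma}\label{split}
We have $u\ge z_1^\theta z_2^\eps$, and
\begin{gather}
\|\mu-z_1\|^2\le\|h_1\|^2+C,\qquad \av{\mu-z_1-h_1}\le C,\label{z1}\\
\av{U_-V_+}\preceq\frac b\theta N+\frac{2d}{\eps}\big(Q+\|W\|\,\|V_-\|\big).\label{minusplus}
\end{gather}
\end{lemma}

\begin{proof}
The function $z=z_1^\theta z_2^\eps$ satisfies $z\le\theta z_1+\eps z_2$. Hence $z_t\le z(\mu-z-bV-dW)$, and so $z\le u$.

The first bound in \eqref{z1} follows from the analogue of \eqref{iu} for $z_1$ and Young's inequality. The second holds because $\mu-z_1-h_1=\partial_t\ln z_1$.

Since $u\ge\min\{z_1,z_2\}$, we have $U_-\le|\mu-z_1|+(d/\eps)MW$. Multiply by $V_+$, write $V_+=V+V_-$ in the second term, and use \eqref{z1} and \eqref{pair2}. This gives \eqref{minusplus}.
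\end{proof}

\section{The heterogeneous state}

The error in the bound $z\ge\mu-Mh$ is of first order in $h$, which is too large for Theorem \ref{thm1}. The following lemma supplies a substitute for $Mh$ whose mean error is quadratic. We first deduce the theorem from it, and then prove it.

\begin{lemma}\label{key}
Let $\mu>0$ and $h\in C^1(\bar\Omega\times[0,\infty))$, and let $z$ be given by \eqref{logistic}. There is $Y\in C^1(\bar\Omega\times[0,\infty))$ with $|Y|<\mu$ such that
\begin{enumerate}
\item[(i)] $z\ge\mu-Y$;
\item[(ii)] $Y_t(h-Y)\ge0$ and $|\nabla Y|\le2M|\nabla h|$;
\item[(iii)] $\|Y-h\|\le\|h\|$;
\item[(iv)] $\mu\av{Y-h}\le(2+4\sqrt2)\|h\|^2+\mu|\Omega|$.
\end{enumerate}
\end{lemma}

\subsection{Convergence to the heterogeneous state}

\begin{proof}[Proof of Theorem \ref{thm1}]
We are in Case I, and by Lemma \ref{conv} it suffices to bound $N$. By Lemma \ref{quad} we may assume $as>\sqrt K$. Since $K>s$, this gives
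\begin{equation}\label{large}
a^2s>1 .
\end{equation}
Use Lemma \ref{split} with $\theta=\sqrt{ab}$, so that $\lambda=a/\eps^2$. Let $Y$ be given by Lemma \ref{key} for $h=h_2$. Put
$$
y_1=1-\frac{z_1}{\mu},\quad y_2=\frac Y\mu,\quad
g_1=(1-y_1)^\theta,\quad g_2=\min\{(1-y_2)^\eps,\,2(1-y_2)\}.
$$
Each $g_i$ lies between $1$ and $1-y_i$, so $|1-g_i|\le|y_i|$. Also $0<g_2\le2^\eps\le1+\eps$. By convexity, $(1-y)^\eps\ge(1-y)(1+\theta y)$ for $y<1$, and the same holds with $\theta$ and $\eps$ exchanged. As $1+\theta y_2\le2$, we obtain $1-g_1\le\theta y_1+\eps y_1^2$ and $1-g_2\le\eps y_2+\theta y_2^2$. Hence
\begin{equation}\label{g1g2}
1-g_1g_2\le\theta y_1+\eps y_2+(\eps+\tfrac12)y_1^2+(\theta+\tfrac12)y_2^2 .
\end{equation}

By Lemma \ref{split} and Lemma \ref{key}(i), the remainder $R=u-\mu g_1g_2$ is nonnegative. We have $-U=\mu(1-g_2)+\mu g_2(1-g_1)-R$ and $V\ge-m$. Therefore
\begin{equation}\label{three}
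-\av{UV}\le\av{\mu(1-g_2)V}+\av{\mu g_2(1-g_1)V}+m\av R .
\end{equation}

In the first term, $\mu(1-g_2)=\psi(Y)$, where $0\le\psi'\le2$ and $|\psi(Y)|\le|Y|$. Lemma \ref{key}(ii) and (iii) give $\|\psi(Y)\|\le2\|h_2\|$ and $\|\nabla\psi(Y)\|\le8\|\nabla h_2\|$. So by \eqref{pair1},
\begin{equation}\label{t1}
a\av{\mu(1-g_2)V}\le\frac{8ad}{\eps}Q+C\le8\lambda sQ+C .
\end{equation}

For the second term, \eqref{z1} and $ab/\theta=1-\eps$ give
\begin{equation}\label{t2}
a\av{\mu g_2(1-g_1)V}\preceq(1+\eps)\frac{ab}{\theta}N=(1-\eps^2)N .
\end{equation}

For the third term let $f=\theta h_1+\eps h_2=bV+dW$. Integrating $u_t=-(\mu+U)(U+f)$, we get
$$
\mu\av{U+f}=O(1)-\av{U(U+f)}\le\tfrac14\|f\|^2+C\le\tfrac\theta4\|h_1\|^2+\tfrac\eps4\|h_2\|^2+C .
$$
Since $R=U+\mu(1-g_1g_2)$, inequality \eqref{g1g2} shows that
$$
\mu R\le\mu(U+f)+\theta\mu(\mu-z_1-h_1)+\eps\mu(Y-h_2)+(\eps+\tfrac12)(\mu-z_1)^2+(\theta+\tfrac12)Y^2 .
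$$
Now \eqref{z1} and Lemma \ref{key}(iii) and (iv) yield
\begin{align*}
\mu\av R&\le\big(\tfrac\theta4+\eps+\tfrac12\big)\|h_1\|^2+\big((\tfrac94+4\sqrt2)\eps+4\theta+2\big)\|h_2\|^2+C\\
&\le\tfrac32\|h_1\|^2+10\|h_2\|^2+C\le\frac{3b}{2a}N+\frac{10s^2}{\eps^2}Q+C .
\end{align*}
By \eqref{cond1},
$$
\frac{am}{\mu}=\frac{a(1-a)}{K-s}\le\frac{\eps^2}{10s},
$$
and by \eqref{large}, $b/(as)<ab<1$. Consequently
\begin{equation}\label{t3}
am\av R\le\tfrac3{20}\eps^2N+sQ+C .
\end{equation}

Combining \eqref{three}--\eqref{t3}, we get $-a\av{UV}\preceq AN+BQ$ with $A=1-\frac{17}{20}\eps^2$ and $B=(1+8\lambda)s$. By \eqref{large}, $A<1<\lambda s$, so $A+B<(1+9\lambda)s<K$. Thus \eqref{close} holds and $N$ is bounded.
\end{proof}

\subsection{Construction of the lower bound}

\begin{proof}[Proof of Lemma \ref{key}]
With $F$ as in \eqref{logistic} and $0<\zeta<2\mu$, let
$$
I(x,t,\zeta)=\int_0^\infty e^{(\zeta-2\mu)\tau+2F(\tau)}\,d\tau .
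$$
This function solves
\begin{equation}\label{Iode}
I_t=1+(\zeta-2\mu+2h)I,\qquad I|_{t=0}=(2\mu-\zeta)^{-1},
\end{equation}
so it is $C^1$ in all variables. The map $\zeta\mapsto\zeta I$ has positive derivative and increases from $0$ to $\infty$. Hence there is a unique $Z(x,t)\in(0,2\mu)$ with $ZI(x,t,Z)=1$. It is $C^1$ by the implicit function theorem, and $Z(\cdot,0)=\mu$.

Set $Y=\mu-Z$. The definition of $Z$ says that
$$
d\pi=Ze^{-Z\tau}\,e^{2(F(\tau)-Y\tau)}\,d\tau
$$
is a probability measure on $(0,\infty)$. Let $\bar\tau$ be its mean.

\emph{Proof of (i).} The Cauchy--Schwarz inequality for the probability measure $Ze^{-Z\tau}d\tau$ gives
$$
\frac Zz=\int_0^\infty Ze^{-Z\tau}e^{F(\tau)-Y\tau}\,d\tau\le1 .
$$

\emph{Proof of (ii).} Differentiating $\ln Z+\ln I(x,t,Z)=0$ and using \eqref{Iode}, we find
\begin{equation}\label{Yder}
(Z^{-1}+\bar\tau)Y_t=2(h-Y),\qquad (Z^{-1}+\bar\tau)\nabla Y=2\int\nabla F\,d\pi .
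\end{equation}
Both claims follow, because $|\nabla F(\tau)|\le\tau M|\nabla h|$.

\emph{Proof of (iii).} We argue on level sets, much as in F.~Riesz's rising sun proof of the maximal inequality. Fix $x$ and $l\in(-\mu,\mu)$. Put $\zeta=\mu-l$ and $q(t)=\ln(\zeta I(x,t,\zeta))$. Then $q$ has the sign of $Y-l$, and by \eqref{Iode},
$$
q'=\zeta(e^{-q}-1)+2(h-l).
$$
Below, level sets are taken in $[0,T]$. If $l>0$, then $q(0)<0$, and so
$$
0\le q_+(T)=\int_{\{Y>l\}}q'\,dt\le2\int_{\{Y>l\}}(h-l)\,dt .
$$
If $l<0$, then $q(0)>0$, and likewise $0\le q_-(T)\le2\int_{\{Y<l\}}(l-h)\,dt$. Integration in $l$ gives
$$
0\le\int_0^T\!\!\int_0^{Y}(h-l)\,dl\,dt=\frac12\int_0^T\big(h^2-(Y-h)^2\big)\,dt .
$$
Integrating over $\Omega$ proves (iii).

\emph{Proof of (iv).} Let $\kappa=(Z\bar\tau-1)/(Z\bar\tau+1)\in(-1,1)$. By \eqref{Yder}, $Y_t=Z(1-\kappa)(h-Y)$, and therefore
\begin{equation}\label{Yid}
\mu(Y-h)+Y_t=(Y-h)(Y+Z\kappa).
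\end{equation}
Write $h^*=M|h|$, so that $|F(\tau)|\le h^*\tau$. Since $\pi$ has mass one, $F(\tau)-Y\tau$ cannot have a strict constant sign. Thus $|Y|\le h^*$. Define $\rho_1,\rho_2\in[0,1]$ by
$$
\rho_1=\frac{Z}{Z+2(h^*+Y)},\qquad \rho_2=\Big(1-\frac{2(h^*-Y)}{Z}\Big)_+ .
$$
Inserting $|F(\tau)|\le h^*\tau$ into the integral for $\bar\tau$ gives $\rho_1^2\le Z\bar\tau\le\rho_2^{-2}$, where the upper bound may be infinite. With $j(\rho)=(1-\rho^2)/(1+\rho^2)$, this reads $-j(\rho_1)\le\kappa\le j(\rho_2)$. On $[0,1]$ we have $j(\rho)\le\frac12(1+\sqrt2)(1-\rho)$. Hence
$$
-(1+\sqrt2)(h^*+Y)\le Z\kappa\le(1+\sqrt2)(h^*-Y),
$$
and so
$$
|Y+Z\kappa|\le(1+\sqrt2)h^*+\sqrt2\,|Y|\le(1+2\sqrt2)h^* .
$$
Now integrate \eqref{Yid}, and use (iii), $\|h^*\|\le2\|h\|$ and $-\av{Y_t}\le\mu|\Omega|$.
\end{proof}

\section{The sharp threshold}

This section proves Theorem \ref{thm2}. We denote by $C_*$ constants that depend only on $D,r,c$. Assume $\lambda\le1/20$, so that $a_1\le1/20$.

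If $K>s$ we work in Case I, and by Theorem \ref{thm1} we may assume $K<3s/2$. If $K\le s$ we work in Case II with $(b,d)=(K/s)(a_2,d_1)$. In both cases
$$
0<b\le a_2,\qquad 0<d\le d_1,\qquad \tfrac23K\le b+d\le K,\qquad \frac{1-a}{K}\le m\le\frac1K .
$$
By Lemma \ref{conv} it suffices to bound $N$, and by Lemma \ref{quad} we may assume $a(b+d)>\sqrt K$. Then $a\sqrt K>1$. It follows that $b<1/a<\sqrt K$ and $bm<a$, and hence $dm\ge\frac23(1-a)-a$. In summary,
\begin{equation}\label{reduced}
b\le\sqrt K,\qquad d\le K,\qquad \tfrac12\le Km\le1,\qquad dm\ge\tfrac12 .
\end{equation}
From \eqref{iw} and \eqref{iu} we also have
\begin{equation}\label{UE}
KQ\le E+C,\qquad \|U\|^2\le\|bV+dW\|^2+C\le4KE+C .
\end{equation}

The main point is that the trivial bound $\|V_-\|^2\le E$ can be improved by a factor $K$.

\begin{lemma}\label{neg}
Under these assumptions, $\|V_-\|^2\le C_*E/K+C$.
\end{lemma}

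\begin{proof}[Proof of Theorem \ref{thm2}]
Let $\theta=\sqrt{a_1a_2}$ and $\eps=1-\theta$. We have $-UV\le U_+V_-+U_-V_+$. By \eqref{UE} and Lemma \ref{neg},
$$
\av{U_+V_-}+dQ+d\|W\|\,\|V_-\|\le C_*E+C(1+\sqrt E).
$$
In Case II, $U_-=0$. In Case I we use \eqref{minusplus}, where $ab/\theta=\theta$. In both cases \eqref{iv} gives
$$
E\le\theta N+\frac{C_*a}{\eps}E+C(1+\sqrt E)\le(1-\eps+C_*\lambda\eps)E+C(1+\sqrt E).
$$
Take $\lambda_*=\min\{1/20,1/(2C_*)\}$. For $\lambda\le\lambda_*$ it follows that $E$, and hence $N$, is bounded.
\end{proof}

\begin{proof}[Proof of Lemma \ref{neg}]
Put $\omega=W/m$, $\xi=\ln(v/m)$ and $\Gamma=aU+V+kW$. Then
\begin{equation}\label{xi}
\xi_t=D\nabla\cdot((1-u)\nabla\xi)+D(1-u)|\nabla\xi|^2-r\Gamma .
\end{equation}

We first locate the set where the diffusion is nondegenerate. Let $H$ solve $H_t=\omega-H$ with $H(\cdot,0)=-1$, and put $\chi=(1-4H^2)_+$. The function $\ell=-\ln u>0$ satisfies
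$$
\ell_t=a_2v+d_1w-(1-u)\ge dw-\ell .
$$
The function $dm(1+H)$ solves the corresponding equation and vanishes initially, so $\ell\ge dm(1+H)$. By \eqref{reduced}, wherever $\chi>0$ we have $1-u\ge1-e^{-1/4}>1/5$. Thus
\begin{equation}\label{chi}
\chi^2\le5(1-u),\qquad |\nabla\chi|\le4|\nabla H|,\qquad |\chi_t|\le4|\omega-H| .
\end{equation}
Moreover $\|H\|^2\le\|\omega\|^2+C$ and $\|\nabla H\|\le\|\nabla\omega\|$. So \eqref{reduced}, \eqref{UE} and the definition of $E$ give
$$
S:=\|\omega\|^2+\|\nabla\omega\|^2+\|H\|^2+\|\nabla H\|^2+\|\Gamma\|^2+\av{(1-u)|\nabla\xi|^2}\le C_*KE+C .
$$

Let $\varphi=\tanh(\xi/2)=(v-m)/(v+m)$ and $g=(1+\omega^2)^{-1}$. Since $V_-\le2m|\varphi|$ and $m\le1/K$, it suffices to prove
\begin{equation}\label{goal}
\|\varphi\|^2\le C_*S+C .
\end{equation}
We have $\varphi^2\le\min\{1,\varphi V/m\}$ and $0\le1-\chi g\le4H^2+\omega^2$. Hence $\|\varphi\|^2\le\av{\chi g\varphi V/m}+4S$. By \eqref{eqw},
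$$
\av{\chi g\varphi V/m}=\av{\chi g\varphi\omega}+\frac1c\av{\nabla(\chi g\varphi)\cdot\nabla\omega}+\frac1c\av{\chi\varphi\,\partial_t\arctan\omega}.
$$
The first term is at most $\frac12\|\varphi\|^2+\frac12S$. The second is at most $C_*S$ by \eqref{chi}, because
$$
|\nabla(\chi g\varphi)|\le4|\nabla H|+|\nabla\omega|+\chi|\nabla\xi| .
$$
In the third we integrate by parts in time:
$$
\av{\chi\varphi\,\partial_t\arctan\omega}=O(1)-\av{\chi_t\varphi\arctan\omega}-\av{G\xi_t},\qquad G=\tfrac12\chi(1-\varphi^2)\arctan\omega .
$$
The term containing $\chi_t$ is bounded by $C_*S$. Furthermore,
$$
|G|\le\min\{1,|\omega|\},\qquad |\nabla G|\le4|\nabla H|+|\nabla\omega|+|\nabla\xi| .
$$
So \eqref{xi} and the Neumann condition give
$$
|\av{G\xi_t}|\le D\av{(1-u)|\nabla\xi|(|\nabla G|+|\nabla\xi|)}+r\|\omega\|\,\|\Gamma\|\le C_*S .
$$
This proves \eqref{goal}.
\end{proof}

\section{The homogeneous tumor state}

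Here we exploit the freedom in the choice of $b$ and $d$ in Case II. For large $K$ the useful value of $b$ is negative.

\begin{proof}[Proof of Theorem \ref{thm3}]
The inequality $K+a_1p^2<2p\sqrt K$ holds exactly when
$$
\sigma\sqrt K<a_1p<(2-\sigma)\sqrt K .
$$
The right endpoint exceeds $1$. So the supremum of $a_1(2p-a_1p^2)=1-(a_1p-1)^2$ over this interval is $1-(\sigma\sqrt K-1)_+^2$. By \eqref{cond3}, some $p$ in the interval satisfies $K-d_1<2p-a_1p^2$. Put
$$
b=\max\{K-d_1,\,-a_1p^2\},\qquad d=K-b .
$$
Then $d\le d_1$, and $b\le a_2$ because $K\le s$. Moreover $0\le b+a_1p^2<2p$, which also gives $a_1b<1$. Thus we are in Case II and \eqref{pcond} holds. Lemmas \ref{quad} and \ref{conv} give the conclusion.

Finally, \eqref{cond3b} reads $2K\le(2-\sigma)d_1$, and it implies $K<s$. Since $a_1=\sigma(2-\sigma)$, it also gives $a_1(K-d_1)\le-\sigma^2K$, from which \eqref{cond3} follows.
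\end{proof}

\section{The healthy state}

In Case III we have $U<0<V$, so the maximal function alone is sufficient.

\begin{proof}[Proof of Theorem \ref{thm4}]
By Lemma \ref{conv} it suffices to bound $N$.

Suppose first that $k>k_0$, that is, $s+p_0^2<2p_0\sqrt K$. Since $\sqrt s>\sqrt{a_2}\ge1-\sqrt{1-a_2}$, we have
$$
1-\sqrt{1-a_2}<p_0\le1+\sqrt{1-a_2}.
$$
Hence any $p$ slightly smaller than $p_0$ satisfies $a_2+p^2<2p$ and $s+p^2<2p\sqrt K$. Lemma \ref{quad} applies.

Suppose now that $k>2d_1/(1-a_2)$. Choose $\theta\in(a_2,1)$ with $2d_1/(1-\theta)<k$. As $-UV=U_-V_+$ and $V_-=0$, estimate \eqref{minusplus} gives
$$
-\av{UV}\preceq\frac{a_2}{\theta}N+\frac{2d_1}{1-\theta}Q .
$$
This is \eqref{close}, so $N$ is bounded.
\end{proof}

\end{document}
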